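\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}

\begin{document}

\title{Sign-alternating volume elements and the Dedieu--Shub inequalities for real matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For unitarily invariant measures on $\GL_n(\mathbb C)$, Dedieu and Shub showed that the mean logarithms of the moduli of eigenvalues dominate the Lyapunov exponents of independent products. For orthogonally invariant measures on $\GL_n(\R)$, $n\ge3$, such bounds have been available only up to a dimension-dependent constant. We prove them with the optimal constant $1$, in every dimension, for the spectral radius, for the sum of the positive exponents, and for the sum of the two leading exponents. This gives all the Dedieu--Shub inequalities for $n\le5$. The proofs rest on an exact alternating recursion for the spectrum. It is obtained by keeping the sign of a Jacobian, as Wei and Fyodorov did for real hyperbolic domains.
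\end{abstract}

\section{Introduction and formulation of the results}

Lower bounds on Lyapunov exponents are difficult to obtain for an individual dynamical system and much easier for a random composition of systems. Herman \cite{herman} showed that averaging over a family of rotations can produce such bounds. Burns, Pugh, Shub and Wilkinson \cite{bpsw} proposed that in a sufficiently rich family the mean of the individual exponents should be bounded below in terms of the exponents of random compositions, see also \cite{lssw}. The basic case of this proposal is a question about matrices.

Let $\mu$ be a probability measure on $\GL_n(\R)$ for which $\log\|M\|$ and $\log\|M^{-1}\|$ are integrable. We call $\mu$ $\Or(n)$-invariant, or $\SO(n)$-invariant, if it is preserved by $M\mapsto UM$ for all $U$ in that group. Write
\[
x_1(M)\ge\dots\ge x_n(M)
\]
for the logarithms of the moduli of the eigenvalues, so that $\rho(M)=e^{x_1(M)}$ is the spectral radius. These are the exponents of the powers of $M$. Let $\gamma_1\ge\dots\ge\gamma_n$ be the Lyapunov exponents of a product of independent matrices with law $\mu$. For invariant $\mu$ they are given by the standard formula \cite{newman,ds}
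\begin{equation}\label{eq:lyap}
\gamma_1+\dots+\gamma_k=\iint\log\vol(M|g)\,dg\,d\mu(M).
\end{equation}
Here $g$ is a uniformly distributed $k$-plane and $\vol(M|g)$ is the factor by which $M$ expands its volume. The inequalities in question are
\begin{equation}\label{eq:DS}
\int(x_1+\dots+x_k)\,d\mu\ \ge\ \gamma_1+\dots+\gamma_k ,
\end{equation}
together with their consequence for the sum of the positive exponents,
\begin{equation}\label{eq:entropy}
\int\sum_{i=1}^n x_i^+\,d\mu\ \ge\ \sum_{i=1}^n\gamma_i^+,\qquad a^+=\max(a,0).
\end{equation}

Dedieu and Shub \cite{ds} proved \eqref{eq:DS} for unitarily invariant measures on $\GL_n(\mathbb C)$ and asked for its real counterpart. For $n=2$ the answer follows from the formula of Avila and Bochi \cite{ab}. In higher dimensions, Rivin \cite{rivin} proved that the Haar average of $\log\rho(UA)$ is at least $c_n\log\|A\|$ for $A\in\mathrm{SL}_n(\R)$, with some $c_n>0$. Armentano, Chinta, Sahi and Shub \cite{acss} proved, for $\Or(n)$-invariant $\mu$ and every $k$, that
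\begin{equation}\label{eq:acss}
\int(x_1+\dots+x_k)^+\,d\mu\ \ge\ \binom nk^{-1}(\gamma_1+\dots+\gamma_k)^+ .
\end{equation}
To our knowledge this is the strongest general result, and the constant $1$ has remained open for $n\ge3$, even when $k=1$. We prove the following.

\begin{theorem}\label{th:radius}
Let $n\ge2$, let $A\in\GL_n(\R)$, and let $v$ be uniform on the unit sphere.
\begin{enumerate}
\item[(a)] If $U$ is Haar distributed on $\Or(n)$, then $\Prob\{\rho(UA)>r\}\ge\Prob\{|Av|>r\}$ for all $r>0$.
\item[(b)] If $U$ is Haar distributed on $\SO(n)$, then $\E\log\rho(UA)\ge\E\log|Av|$.
\end{enumerate}
Consequently $\int\log\rho\,d\mu\ge\gamma_1$ for every $\SO(n)$-invariant $\mu$.
\end{theorem}

\begin{theorem}\label{th:convex}
If $\mu$ is $\Or(n)$-invariant, then $\int\sum_i\varphi(x_i)\,d\mu\ge\sum_i\varphi(\gamma_i)$ for every convex $\varphi:\R\to\R$. In particular \eqref{eq:entropy} holds in every dimension.
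\end{theorem}

\begin{theorem}\label{th:two}
If $\mu$ is $\Or(n)$-invariant, then \eqref{eq:DS} holds for $k=1,2,n-2,n-1$, and hence for all $k$ when $n\le5$. If moreover $|\det M|=1$ almost surely, then for all $1\le k<n$
\begin{equation}\label{eq:const}
\int(x_1+\dots+x_k)\,d\mu\ \ge\ \frac{\gamma_1+\dots+\gamma_k}{\min(k,n-k)} .
\end{equation}
\end{theorem}

The constant $1$ in \eqref{eq:DS} cannot be increased. Indeed, let $s_1\ge\dots\ge s_n$ be the singular values of $A$ and let $\mu$ be the law of $UA$. The left side of \eqref{eq:DS} is at most $\log(s_1\cdots s_k)$, and the right side is at least this quantity minus a constant depending only on $n$.

The method comes from the work of Wei and Fyodorov \cite{wf} on the Hubbard--Stratonovich transformation over $\Or(m,n)$-invariant domains. There the eigenvalues are split into two groups $p_{1i}$ and $p_{2j}$, and the Jacobian contains the factor $\prod(p_{1i}-p_{2j})$. They found that this factor must be used without its modulus. The integral then becomes an alternating sum over the interleavings of the two groups, and takes an exact form. The general case of their formula was proved in \cite{fwz}.

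The same factor appears in our problem. An invariant plane $g$ of $M$ splits the eigenvalues into those of the restriction $M|g$ and those of the quotient map $M/g$. The Jacobian associated with $g$ is
\begin{equation}\label{eq:J}
J(g)=\prod_{\lambda\in\operatorname{spec}(M|g)}\ \prod_{\lambda'\in\operatorname{spec}(M/g)}\Big(1-\frac{\lambda'}{\lambda}\Big).
\end{equation}
The proof of \eqref{eq:acss} bounds $|J|$ from below by $J$ and evaluates the average of $J$ by Jack polynomials. The binomial coefficient enters as a bound on the number of invariant planes. We instead use the signed numbers $1/J$ as a partition of unity, so that nothing is lost. Each real eigenvalue then contributes $\sgn J$, and these signs alternate along each half-line.

The outcome is Proposition~\ref{prop:rec}, which expresses the law of the spectrum in dimension $n$ as an alternating sum of laws built from dimension $n-1$. Signed counts of real eigenvalues were used earlier for the Ginibre ensemble by Tribe and Zaboronski \cite{tz}. The change of variables in Lemma~\ref{lem:planes} is that of \cite{eks,edelman,ds,acss}.

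We do not prove \eqref{eq:DS} with constant $1$ for $3\le k\le n-3$. In that range we obtain only \eqref{eq:const} and Theorem~\ref{th:convex}.

\section{Derivation of the alternating recursion}

The required inequalities are linear in $\mu$; for Theorem~\ref{th:convex} we use the linear form \eqref{eq:linear} below. It therefore suffices to treat $M=UA$ with $A$ fixed. Both sides depend only on the singular values of $A$, and in Theorem~\ref{th:radius}(b) also on the sign of $\det A$. For continuous test functions this dependence is continuous. We may thus replace $A$ by a random matrix with a density concentrated near $A$, and multiply on the right by an independent Haar matrix.

Accordingly, call a random matrix \emph{smooth} if its law has a density, has compact support in $\GL_n(\R)$, and is invariant under left and right multiplication by $\Or(n)$. From now on $M$ is smooth. Almost surely its eigenvalues are simple, and two of them have the same modulus only if they are complex conjugate.

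Write $M=QR$, with $Q$ orthogonal and $R$ upper triangular with positive diagonal $r_1,\dots,r_n$. Put $t_i=\log r_i$. Then \eqref{eq:lyap} says that $\gamma_i=\E t_i$.

Let $R'$ and $R''$ be the lower right blocks of $R$ of sizes $n-1$ and $n-2$. Put
\[
M'=U'R',\qquad M''=U''R'',
\]
where $U',U''$ are independent Haar orthogonal matrices. Given $r_1$, the matrix $M'$ is smooth, and its triangular factor has diagonal $r_2,\dots,r_n$. To see its right invariance, multiply $M$ on the right by an orthogonal matrix fixing the first basis vector.

\begin{lemma}\label{lem:planes}
Let $R_1,R_2$ be the diagonal blocks of $R$ of sizes $k$ and $n-k$. Let $B=U_1R_1$ and $C=U_2R_2$, with independent Haar orthogonal $U_1,U_2$. For every bounded measurable function $\Phi$ of two spectra,
\begin{equation}\label{eq:planes}
\E\sum_{g:\ Mg=g}\frac{\Phi(M|g,\,M/g)}{|J(g)|}=\E\,\Phi(B,C),
\end{equation}
where $g$ runs over real $k$-planes. The left side converges absolutely.
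\end{lemma}

The case $k=n$ is trivial, and the proof for $k<n$ is given in App.~\ref{app:jac}. For $k=1$ we have $B=\sigma r_1$ with an independent uniform sign $\sigma$, and $C=M'$. For a real eigenvalue $\lambda$ we write $J(\lambda)$ for the Jacobian of its eigenline. Conjugate pairs contribute positive factors to \eqref{eq:J}, so
\begin{equation}\label{eq:sign}
s(\lambda):=\sgn J(\lambda)=(-1)^{\#\{\text{real eigenvalues }\lambda'\,:\ \lambda'/\lambda>1\}} .
\end{equation}

The partition of unity that we need is Lagrange's identity
\begin{equation}\label{eq:lagrange}
\sum_{i=1}^n\ \prod_{j\ne i}\Big(1-\frac{\lambda_j}{\lambda_i}\Big)^{-1}=1 .
\end{equation}
It follows by summing the residues of $u^{n-1}/\det(u-M)$. The term of a real eigenvalue $\lambda$ is $1/J(\lambda)$.

The \emph{reduced spectrum} of a matrix consists of its real eigenvalues and of the moduli of its pairs of non-real eigenvalues. Throughout, $F$ denotes a bounded measurable function of the reduced spectrum.

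\subsection{Particular example of $2\times2$ matrices}

When the eigenvalues of a $2\times2$ matrix are not real, write them as $de^{\pm i\phi}$, with $d=\sqrt{r_1r_2}$ and $0<\phi<\pi$.

\begin{lemma}\label{lem:two}
Let $M$ be a smooth $2\times2$ matrix, $h$ a bounded measurable function and $j\ge0$ an integer. Then
\begin{equation}\label{eq:twobytwo}
\E\Big[\ind_{\{\text{non-real}\}}\,h(d)\,\frac{\sin(j+1)\phi}{\sin\phi}\Big]
=\frac{1+(-1)^j}{2}\ \E\Big[\ind_{\{r_1<r_2\}}\,h(d)\Big(\frac{r_1}{r_2}\Big)^{j/2}\Big].
\end{equation}
\end{lemma}

The proof is a contour integration, carried out in App.~\ref{app:two}.

To see how the signs work, take $n=2$. Multiply \eqref{eq:lagrange} by $F(M)$. Apply Lemma~\ref{lem:planes} to the real eigenvalues and Lemma~\ref{lem:two}, with $j=0$, to the non-real ones. With independent uniform signs $\sigma,\sigma'$ this gives
\[
\E F(M)=\E\Big[F(\sigma r_1,\sigma'r_2)\,\sgn\Big(1-\frac{\sigma'r_2}{\sigma r_1}\Big)\Big]
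+\E\big[\ind_{\{r_1<r_2\}}F(\text{pair of modulus }d)\big].
\]
Suppose $F$ depends only on the moduli. On the event $r_1<r_2$ the terms in the first expectation cancel. So the moduli of the eigenvalues are distributed as $(r_1,r_2)$ when $r_1>r_2$ and as $(d,d)$ otherwise. In either case the larger modulus is at least $r_1$.

\subsection{General calculation}

Let $\Lambda$ be a reduced spectrum in dimension $n-1$, let $r>0$, and let $\sigma=\pm$. Denote by $\lambda_1,\dots,\lambda_m$ the real eigenvalues in $\Lambda$ that have sign $\sigma$ and modulus greater than $r$, in order of decreasing modulus. By \eqref{eq:sign}, $s(\lambda_j)=(-1)^{j-1}$. We form reduced spectra in dimension $n$ in two ways.
\begin{itemize}
\item The \emph{insertion} $\Lambda^{\sigma,0}$ adds the real eigenvalue $\sigma r$.
\item The \emph{fusion} $\Lambda^{\sigma,j}$, $1\le j\le m$, replaces $\lambda_j$ by a non-real pair of modulus $\sqrt{r|\lambda_j|}$.
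\end{itemize}
Define
\begin{equation}\label{eq:K}
K_\sigma F(r,\Lambda)=(-1)^mF(\Lambda^{\sigma,0})+2\sum_{j=1}^m(-1)^{j-1}F(\Lambda^{\sigma,j}),
\qquad K=\tfrac12(K_++K_-).
\end{equation}
The coefficients in $K_\sigma$ add up to $1$. In $K$, the fusion of a real eigenvalue $\lambda$ has coefficient $s(\lambda)$.

\begin{proposition}\label{prop:rec}
For smooth $M$ and $n\ge2$,
\begin{equation}\label{eq:rec}
\E F(M)=\E\,KF(r_1,M').
\end{equation}
\end{proposition}

\begin{proof}
Multiply \eqref{eq:lagrange} by $F(M)$ and take expectations.

\emph{Real eigenvalues.} Apply Lemma~\ref{lem:planes} with $k=1$ and $\Phi=F\sgn J$. The real eigenvalues contribute the expectation of $F$ at the insertion of $\sigma r_1$ into the spectrum of $M'$, multiplied by $\sgn\det(1-M'/(\sigma r_1))=(-1)^m$. Averaging over $\sigma$ gives the insertion terms of \eqref{eq:rec}.

\emph{Non-real eigenvalues.} A pair $z,\bar z$ with $z=de^{i\phi}$ determines an invariant $2$-plane $g$. Put
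\[
q(u)=\det\big(1-u^{-1}(M/g)\big)=\sum_{j=0}^{n-2}q_ju^{-j},\qquad q_j\in\R .
\]
Then $J(g)=|q(z)|^2$. The two terms of \eqref{eq:lagrange} belonging to the pair add up to $w/J(g)$, where
\[
w=\frac{z\,q(\bar z)-\bar z\,q(z)}{z-\bar z}=\sum_j q_j\,d^{-j}\,\frac{\sin(j+1)\phi}{\sin\phi}.
\]
The function $w$ is bounded. We apply Lemma~\ref{lem:planes} with $k=2$ and $\Phi=\ind_{\{B\text{ non-real}\}}Fw$, so that $C=M''$.

Given $C$, the matrix $B$ is smooth, because right multiplication of $M$ by a block-diagonal orthogonal matrix $\operatorname{diag}(O,1_{n-2})$ leaves $R''$ unchanged. The triangular factor of $B$ has diagonal $r_1,r_2$. Lemma~\ref{lem:two} therefore replaces $w$ by
\[
\ind_{\{r_1<r_2\}}\sum_{j\text{ even}}q_j\,r_2^{-j}=\ind_{\{r_1<r_2\}}\,\frac{q(r_2)+q(-r_2)}2 .
\]
Hence, with an independent uniform sign $\sigma$, the non-real eigenvalues contribute
\begin{equation}\label{eq:pairs}
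\E\Big[\ind_{\{r_1<r_2\}}\,F\big(\text{pair of modulus }\sqrt{r_1r_2};\ M''\big)\,\det\Big(1-\frac{M''}{\sigma r_2}\Big)\Big].
\end{equation}

\emph{Return to dimension $n-1$.} The determinant in \eqref{eq:pairs} is the Jacobian of an eigenline of $M'$, taken with its sign. Condition on $r_1$ and apply Lemma~\ref{lem:planes} to $M'$, with $k=1$ and
\[
\Phi(\lambda,C)=\ind_{\{|\lambda|>r_1\}}\,F\big(\text{pair of modulus }\sqrt{r_1|\lambda|};\ C\big)\det(1-C/\lambda).
\]
The right side of \eqref{eq:planes} is \eqref{eq:pairs}. The left side is the expectation of $\sum s(\lambda)F(\text{fusion of }\lambda)$, summed over the real eigenvalues of $M'$ with $|\lambda|>r_1$. These are the fusion terms of \eqref{eq:rec}.
\end{proof}

Every spectrum occurring in $K_\sigma$ has determinant of sign $\sigma\sgn\det M'$. Applying \eqref{eq:rec} to $F\,\ind_{\{\sgn\det=\delta\}}$, with $\delta=\pm$, we obtain
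\begin{equation}\label{eq:recSO}
\E\big[F(M)\,\big|\,\sgn\det M=\delta\big]=\E\,K_\sigma F(r_1,M'),\qquad\sigma=\delta\sgn\det M' .
\end{equation}

\section{Results for the spectral radius}

Let $y_1\ge y_2\ge\cdots$ be the logarithms of the moduli of the eigenvalues of $M'$. Missing entries are read as $-\infty$. Put $t=t_1$ and
\[
Y=\max\Big(t,\ \frac{t+y_1}{2},\ y_2\Big).
\]
We evaluate \eqref{eq:K} for $F=\varphi(x_1)$. There are three cases.
\begin{enumerate}
\item If $t>y_1$, there are no fusions, and $K_\pm F=\varphi(t)=\varphi(Y)$.
\item If $t<y_1$ and the leading eigenvalues of $M'$ are a non-real pair, then every term has $x_1=y_1=y_2$. So $K_\pm F=\varphi(Y)$.
\item If $t<y_1$ and the leading eigenvalue of $M'$ is real, of sign $\sigma_0$, then every term has $x_1=y_1$ except the fusion of that eigenvalue. This fusion has $x_1=Y$ and coefficient $2$ in $K_{\sigma_0}$. Thus
\[
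K_{-\sigma_0}F=\varphi(y_1),\qquad K_{\sigma_0}F=2\varphi(Y)-\varphi(y_1).
\]
\end{enumerate}
In all three cases $KF=\varphi(Y)$. Proposition~\ref{prop:rec} therefore gives the exact law of the spectral radius:
\begin{equation}\label{eq:law}
\log\rho(M)\ \overset{\text{law}}{=}\ \max\Big(t_1,\ \frac{t_1+y_1}{2},\ y_2\Big).
\end{equation}

Now $Y\ge t_1$, and $r_1$ has the law of $|Mv|$. Hence $\E\varphi(\log\rho(M))\ge\E\varphi(\log|Mv|)$ for all bounded, continuous, increasing $\varphi$. This inequality survives the passage to fixed $A$, which proves Theorem~\ref{th:radius}(a).

For part (b), take $\varphi(x)=x$. In the three cases above $K_\sigma F$ equals $Y$, $y_1$ or $2Y-y_1$, and each of these is at least $t$ where it occurs. So \eqref{eq:recSO} gives
\[
\E[\log\rho(M)\mid\sgn\det M=\delta]\ge\E t_1
\]
for both signs $\delta$. For $U\in\SO(n)$, the spectrum of $UA$ has the law obtained from the $\Or(n)$ ensemble by conditioning on $\delta=\sgn\det A$. This proves part (b). Integrating over $A$ and using \eqref{eq:lyap} completes the proof of Theorem~\ref{th:radius}.

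For $n=2$ and $\delta=+$ we have $K_\sigma F=t$ identically, and we recover the equality of Avila and Bochi \cite{ab}.

\section{Results for the sum of the positive exponents}

For a continuous function $\varphi$ put
\[
\psi(a,b)=\ind_{\{a<b\}}\Big[2\varphi\Big(\frac{a+b}2\Big)-\varphi(a)-\varphi(b)\Big].
\]
Take $F=\sum_i\varphi(x_i)$. Since the coefficients in $K$ add up to $1$,
\[
KF(r_1,M')=\varphi(t_1)+\sum_i\varphi(y_i)+\sum_{\lambda\text{ real}}s(\lambda)\,\psi(t_1,\log|\lambda|),
\]
where $\lambda$ runs over the real eigenvalues of $M'$. By Lemma~\ref{lem:planes}, the last sum has expectation
\[
\E\Big[\psi(t_1,t_2)\det\Big(1-\frac{U''R''}{\sigma r_2}\Big)\Big].
\]
The law of $U''$ is unchanged when we multiply it on the left by a diagonal matrix $D$ of independent uniform signs. For any matrix $X$, expansion in principal minors gives
\begin{equation}\label{eq:one}
\E_D\det(1-DX)=1 .
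\end{equation}
So the determinant can be dropped. Induction on $n$ yields the exact formula
\begin{equation}\label{eq:density}
\E\sum_{i=1}^n\varphi(x_i)=\E\Big[\sum_{i=1}^n\varphi(t_i)+\sum_{i=1}^{n-1}\psi(t_i,t_{i+1})\Big].
\end{equation}

Now let $\varphi(x)=(x-\tau)^+$. Then $\psi(t_i,t_{i+1})$ vanishes unless $t_i<\tau<t_{i+1}$. The index pairs $\{i,i+1\}$ with this property are disjoint. Call each of them a block, and make every remaining index a block of its own. The bracket in \eqref{eq:density} equals
\[
\sum_{\text{blocks }I}\Big(\sum_{i\in I}(t_i-\tau)\Big)^+ .
\]

Fix $0\le k\le n$. A block contained in $\{1,\dots,k\}$ contributes at least $\sum_{i\in I}(t_i-\tau)$. If $\{k,k+1\}$ is a block, its contribution is non-negative, and so exceeds $t_k-\tau$. All other blocks contribute non-negative amounts. Therefore
\begin{equation}\label{eq:linear}
\E\sum_{i=1}^n(x_i-\tau)^+\ \ge\ \gamma_1+\dots+\gamma_k-k\tau .
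\end{equation}

This inequality is linear in the law of $M$, so it holds for every $\Or(n)$-invariant $\mu$. Taking $k=\#\{i:\gamma_i>\tau\}$ proves Theorem~\ref{th:convex} for $\varphi(x)=(x-\tau)^+$. For affine $\varphi$ there is equality, because $\sum x_i=\log|\det M|$. The inequality thus holds also for $\varphi(x)=(\tau-x)^+$. Every convex function is an affine function plus a positive mixture of functions of these two kinds, and Theorem~\ref{th:convex} follows.

\section{Results for the two leading exponents}

Let $n\ge3$. We prove \eqref{eq:DS} for $k=2$ by applying the recursion twice. The first application produces a term of indefinite sign, and the second controls it.

For a reduced spectrum, let $N(x)$ be the number of eigenvalues whose log-modulus exceeds $x$, and let $\varepsilon(x)$ be the sign of their product. We refer to these eigenvalues as lying above $x$.

\subsection{First application of the recursion}

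Take $F=x_1+x_2$ and $t=t_1$. Put
\[
\ell=\Big(\min\Big(y_2-y_3,\ \frac{y_2-t}{2}\Big)\Big)^+ .
\]
If $\ell>0$, the two leading eigenvalues of $M'$ are either a conjugate pair or both real. Let $\varepsilon$ be the sign of their product. We claim that
\begin{equation}\label{eq:first}
KF(r_1,M')\ \ge\ t+y_1+\varepsilon\ell ,
\end{equation}
where $\varepsilon\ell=0$ if $\ell=0$.

If $t>y_2$, every term has $F=t+y_1$, and $\ell=0$.

Suppose $t<y_2$. Every term has $F=y_1+y_2$, except possibly the fusions of the two leading eigenvalues. If these eigenvalues form a pair, then $KF=y_1+y_2\ge t+y_1+\ell$. Otherwise the leading eigenvalue is real. Its fusion has coefficient $1$ and gives $F\ge y_1+t$, so it lowers $KF$ by at most $y_2-t$. If the second eigenvalue is non-real, then $\ell=0$ and \eqref{eq:first} follows. If it is real, its fusion has coefficient $-\varepsilon$ and gives
\[
F=y_1+\max\Big(y_3,\frac{y_2+t}2\Big)=y_1+y_2-\ell .
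\]
This adds $\varepsilon\ell$ to $KF$, and proves \eqref{eq:first}.

For $x>t$ put $\xi=(x+t)/2$, and define a function of the reduced spectrum by
\[
G_x=\ind_{\{N(x)=2\}}\,\varepsilon(x)\,c,\qquad
c=\begin{cases}1/2,&N(\xi)=2,\\ 1,&N(\xi)\ge3.\end{cases}
\]
Then
\begin{equation}\label{eq:layer}
\varepsilon\ell=\int_t^\infty G_x(M')\,dx .
\end{equation}
Indeed, if $y_3\le t<y_2$, the integral is $\varepsilon(y_2-t)/2$. If $y_3>t$, it is $\frac{\varepsilon}{2}[(y_2-y_3)+\min(y_2-y_3,\,y_3-t)]$. Both expressions equal $\varepsilon\ell$, and for $t\ge y_2$ both sides vanish.

\subsection{Second application of the recursion}

Condition on $t$ and apply Proposition~\ref{prop:rec} to $M'$. Write $u=t_2$, and let $w_1\ge w_2\ge\cdots$ be the log-moduli of the eigenvalues of $M''$.

\begin{lemma}\label{lem:G}
Almost surely, $\displaystyle\int_t^\infty KG_x(r_2,M'')\,dx\ge-\tfrac14(w_1-u)^+$.
\end{lemma}

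\begin{proof}
Let $a$ be the number of eigenvalues of $M''$ above $x$. We ignore the finitely many $x$ at which a tie occurs.

\emph{Case $u>x$.} Every insertion and every fusion raises both $N(x)$ and $N(\xi)$ by one. So $c$ is the same in all terms, and only $a=1$ can contribute. Let $\lambda$ be the single eigenvalue above $x$; it is real. If $w_1<u$, the two insertions have coefficient $1/2$ and opposite values of $\varepsilon(x)$. If $w_1>u$, the products of coefficient and $\varepsilon(x)$ are $-1/2$ for each insertion and $+1$ for the fusion of $\lambda$. In both situations $KG_x=0$.

\emph{Case $u<x$.} Insertions, and fusions of eigenvalues below $x$, do not affect the spectrum above $x$. The fusion of an eigenvalue above $x$ changes $N(x)$ by $\pm1$. So only $a=1,2,3$ can contribute.

If $a=1$, the only possible contribution is the fusion of the leading eigenvalue. It has coefficient $1$ and $\varepsilon(x)=1$, so $KG_x\ge0$.

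If $a=2$, the contributing terms are those that leave the spectrum above $x$ unchanged. Their coefficients add up to $1-\sum s(\lambda)$, the sum being over the real eigenvalues above $x$. This equals $1$ for a conjugate pair or for two real eigenvalues of the same sign, and $-1$ for two of opposite signs. In other words, it equals $\varepsilon(x)$. Hence $KG_x=c>0$ whenever $c$ is the same in all these terms.

The value of $c$ can vary only if $u<\xi$ and $M''$ has exactly one eigenvalue between $\xi$ and $x$. In that situation $c=1$ in every term except possibly the fusion of that eigenvalue, whose coefficient is $\pm1$. So $KG_x\ge1/2$.

If $a=3$, the contributing terms are the fusions of those real eigenvalues above $x$ for which $(w_j+u)/2<x$. If only one of the three eigenvalues is real, its fusion has coefficient $1$ and $\varepsilon(x)=1$, so $KG_x\ge0$.

Suppose all three are real, and let $\eta$ be the sign of the product of the second and the third. By \eqref{eq:sign}, the products of coefficient and $\varepsilon(x)$ for the three fusions are $\eta$, $-\eta$ and $1$, in this order. The corresponding values of $c$ satisfy $1\ge c_1\ge c_2\ge c_3\ge1/2$. The set of contributing indices is empty, $\{3\}$, $\{2,3\}$ or $\{1,2,3\}$. Accordingly $KG_x$ equals
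\[
0,\qquad c_3,\qquad c_3-\eta c_2,\qquad\text{or}\qquad c_3+\eta(c_1-c_2).
\]
Only the third expression can be negative, and it is at least $-1/2$. It occurs only when $u<w_2$ and $(w_2+u)/2<x<(w_1+u)/2$. This interval has length at most $(w_1-u)^+/2$, which proves the lemma.
\end{proof}

Formula \eqref{eq:law}, applied to $M'$, gives $\E y_1\ge\E t_2+\frac12\E(w_1-t_2)^+$. Combining this with \eqref{eq:first}, \eqref{eq:layer} and Lemma~\ref{lem:G}, we find
\[
\E(x_1+x_2)\ \ge\ \E(t_1+t_2)+\tfrac14\,\E(w_1-t_2)^+\ \ge\ \gamma_1+\gamma_2 .
\]

It remains to deduce the other statements of Theorem~\ref{th:two}. The law of $M^{-T}$ is $\Or(n)$-invariant whenever that of $M$ is. We have
\[
x_i(M^{-T})=-x_{n+1-i}(M),\qquad \vol(M|g)=|\det M|\,\vol(M^{-T}|g^\perp).
\]
Thus \eqref{eq:DS} for $M^{-T}$ and $k$ is equivalent to \eqref{eq:DS} for $M$ and $n-k$. This gives the cases $k=n-1$ and $k=n-2$.

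Finally, let $|\det M|=1$, and denote the two sides of \eqref{eq:DS} by $f_k$ and $h_k$. Both sequences are concave in $k$ and vanish at $k=0$ and $k=n$. For $2\le k\le n/2$,
\[
f_k\ \ge\ \frac{n-k}{n-2}\,f_2\ \ge\ \frac{n-k}{n-2}\,h_2\ \ge\ \frac{2(n-k)}{k(n-2)}\,h_k\ \ge\ \frac{h_k}{k}.
\]
The case $k=1$ is Theorem~\ref{th:radius}, and $k>n/2$ follows by passing to $M^{-T}$. This proves \eqref{eq:const} and completes the proof of Theorem~\ref{th:two}.

\appendix

\section{Jacobian of the transformation to invariant planes}\label{app:jac}

We prove Lemma~\ref{lem:planes}. Fix $A\in\GL_n(\R)$, and let $g_0$ be the span of the first $k$ basis vectors. Write a $k$-plane locally as $g=Og_0$, with $O=O(g)$ orthogonal, and factorise $AO=QR$. The orthogonal matrices $U$ with $UAg=g$ are exactly
\[
U=OWQ^T,\qquad W=\operatorname{diag}(U_1,U_2)\in\Or(k)\times\Or(n-k).
\]
For these, $UA=O(WR)O^T$. The restriction and the quotient map are therefore $B=U_1R_1$ and $C=U_2R_2$.

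At the point under consideration, choose $O(g)$ so that the diagonal blocks of $O^TdO$ vanish. Let $X$ be its lower left block. Differentiating $AO=QR$ gives
\[
R\,(O^TdO)=(Q^TdQ)\,R+dR ,
\]
so the lower left block of $Q^TdQ$ is $R_2XR_1^{-1}$. Next,
\[
O^T(dU\,U^T)\,O=O^TdO+dW\,W^T-W(Q^TdQ)W^T .
\]
The lower left block of this matrix is $X-CXB^{-1}$. Its diagonal blocks are those of $dW\,W^T$ plus terms linear in $X$. The determinant of the map $X\mapsto X-CXB^{-1}$ is $J(g)$.

The Haar probability measure $dU$ thus pulls back to $|J(g)|\,dg\,dW$, where $dg$ and $dW$ are the invariant probability measures. The normalisation is fixed by the bijection $(g,W)\mapsto OW$, whose Jacobian is $1$. The area formula gives
\[
\int\sum_{g:\ UAg=g,\ J(g)\ne0}\frac{\Phi}{|J(g)|}\,dU=\iint_{J\ne0}\Phi(B,C)\,dg\,dW .
\]

The inner integral over $W$ depends only on the singular values of $R_1$ and $R_2$. These depend only on $g$, so we may take $O$ Haar distributed. Now let $A$ have the smooth law of $M$. Then $UA$ and $AO$ have that law too, and $J\ne0$ almost surely on both sides. This proves \eqref{eq:planes}. Absolute convergence follows on replacing $\Phi$ by $|\Phi|$.

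\section{Proof of Eq.~\eqref{eq:twobytwo}}\label{app:two}

Condition on the singular values $de^{\pm a}$ of $M$, where $a>0$ almost surely. Non-real eigenvalues require $\det M>0$, which has probability $1/2$. On that event $\operatorname{Tr}M=2d\cosh a\cos\theta$ with $\theta$ uniform. Hence $\cos\phi=\cosh a\cos\theta$, and apart from the factor $h(d)$ the left side of \eqref{eq:twobytwo} is
\begin{equation}\label{eq:left}
\frac1{2\pi}\int_0^\pi\frac{\sin(j+1)\phi\ d\phi}{\sqrt{\cosh^2a-\cos^2\phi}} .
\end{equation}

Write $r_1=de^{b}$ and $r_2=de^{-b}$. Then $e^{2b}=\cosh2a+\sinh2a\cos\theta'$ with $\theta'$ uniform. So $b$ has density $e^b/\big(\pi\sqrt{\cosh^2a-\cosh^2b}\big)$ on $(-a,a)$. The right side of \eqref{eq:twobytwo}, again without $h(d)$, is
\begin{equation}\label{eq:right}
\frac{1+(-1)^j}{2\pi}\int_0^a\frac{e^{-(j+1)b}\,db}{\sqrt{\cosh^2a-\cosh^2b}} .
\end{equation}

Consider the function
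\[
H(\zeta)=\sqrt{\cosh^2a-\tfrac14(\zeta+\zeta^{-1})^2}
\]
with the principal branch. It is holomorphic and non-zero in the open upper half of the unit disc, since $\zeta+\zeta^{-1}$ is not real there. Integrate $\zeta^j/H(\zeta)$ around the boundary of this half-disc; the singularities at $\pm e^{-a}$ are integrable.

On the semicircle, the real part of the integral is $-2\pi$ times \eqref{eq:left}. On the diameter, $H$ is purely imaginary for $|\zeta|<e^{-a}$ and positive for $e^{-a}<|\zeta|<1$. The substitution $\zeta=\pm e^{-b}$ shows that the real part there is $2\pi$ times \eqref{eq:right}. By Cauchy's theorem \eqref{eq:left} and \eqref{eq:right} are equal.

\section{Calculation with the positive volume element}

It is useful to see where the constant in \eqref{eq:acss} is lost when $k=1$. If we count real eigenvalues without signs, Lemma~\ref{lem:planes} and \eqref{eq:one} give
\[
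\E\,\#\{\lambda\text{ real}:|\lambda|>r\}
=\E\Big[\ind_{\{r_1>r\}}\Big|\det\Big(1-\frac{M'}{\sigma r_1}\Big)\Big|\Big]\ \ge\ \Prob\{r_1>r\}.
\]
The count can be as large as $n$, so this yields only $\Prob\{\rho>r\}\ge n^{-1}\Prob\{r_1>r\}$.

Counting with the signs $s(\lambda)$ turns the inequality into an equality. The alternating sum on each half-line is $0$ or $1$, and we obtain
\[
\Prob\{r_1>r\}=\Prob\{\det(1-M/r)<0\}+\Prob\{\det(1+M/r)<0\}\le2\,\Prob\{\rho>r\}.
\]
The dependence on $n$ has disappeared. The fusion terms in \eqref{eq:rec} remove the remaining factor $2$.

\section{Calculations for the Ginibre ensemble}

As a check on Proposition~\ref{prop:rec}, let $F$ be the number of non-real pairs. The argument leading to \eqref{eq:density} gives
\[
\E\,\#\{\text{real eigenvalues}\}=n-2\sum_{i=1}^{n-1}\Prob\{r_i<r_{i+1}\}.
\]
By exhaustion with compact sets, this holds for every bi-invariant law with a density.

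For a matrix of independent standard Gaussian entries, the $r_i^2$ are independent $\chi^2$ variables with $n-i+1$ degrees of freedom. For independent variables,
\[
\Prob\{\chi^2_2<\chi_1^2\}=1-2^{-1/2},\qquad
\Prob\{\chi^2_3<\chi_2^2\}=2^{-3/2},\qquad
\Prob\{\chi^2_4<\chi_3^2\}=1-7\cdot2^{-7/2}.
\]
For $n=2,3,4$ the formula gives $\sqrt2$, $1+\sqrt2/2$ and $11\sqrt2/8$. These are the values found by Edelman, Kostlan and Shub \cite{eks}.

\end{document}
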